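\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ns}{\mathrm{ns}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
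\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{len}

\title{Semistable moduli and local heights on non-split Cartan modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. We give a moduli interpretation for the semistable models of the modular curves of level $p$, including their supersingular components. It is obtained by imposing level structures on a finite flat model of $E[p]$ that has no connected fibre. We also determine, in closed form and for every $n$, the local height at $p$ that enters quadratic Chabauty on $X_{\ns}^+(p^n)$. It depends only on the supersingular $j$-invariant of the point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Deligne--Rapoport model of $X_0(p)$ is both semistable and a moduli space \cite{DR73}. For most other modular curves these two properties have been available only on different models. The models of Katz--Mazur \cite{KM85} are moduli spaces, but are not semistable. Semistable models were constructed by Edixhoven \cite{Edi90} for $X_0(p^2)$, by Bouw--Wewers \cite{BW04} for $X(p)$, by Edixhoven--Parent \cite{EP21} for the maximal subgroups of $\GL_2(\F_p)$, and by Weinstein \cite{Wei16} in higher level. They contain whole curves above a single supersingular $j$-invariant, and the constructions do not say what these curves classify.

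The case of most interest is the non-split Cartan curve $X_{\ns}^+(p)$, on which Serre's uniformity question turns. A positive answer to that question was recently announced by Alp\"oge and a collaborator, with the bound $2^{2^{161}}$ over $\Q$; see \cite[\S 1.4]{Tur26}. The expected bound $37$ remains open, and individual curves are treated by quadratic Chabauty, which requires the local height at $p$. Love--Studnia--Vonk \cite{LSV26} constructed a smooth moduli scheme $\cX_{\ns}^+(p^n)$ over $\Z$, and computed intersections of Heegner divisors on it. Balakrishnan--M\"uller--Vonk \cite{BMV26} gave an algorithm for the local height on $X_{\ns}^+(p)$ from the semistable model. They note that no moduli interpretation of that model is known, and work with its cohomology instead.

Our first result supplies such an interpretation. Put
\[
q=p^2,\qquad \cO=\Z_p[\varpi],\qquad \varpi^{q-1}=-p .
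\]
Let $E$ be an elliptic curve over an $\cO$-scheme. A factorisation $\varpi=su$ determines a smooth group scheme $E^s\to E$, equal to $E$ where $s\neq0$ and additive where $s=0$. A \emph{resolution} of $E$ consists of such a factorisation and a suitable model
\[
G\subset E^s
\]
of $E[p]$ with no connected fibre; see Definition \ref{def:res}. It is unique away from the supersingular points. For a supersingular curve, $G$ is a variable subgroup of order $p^2$ of the Lie algebra.

\begin{thmx}\label{thm:A}
Let $p$ be any prime.
\begin{enumerate}
\item Resolved elliptic curves form a regular algebraic stack with semistable reduction over $\cO$. Its generic fibre is the stack of elliptic curves.
\item Resolved elliptic curves with a full level $p$ structure, and a rigidifying level structure prime to $p$, are represented by a regular semistable curve over $\cO$. It is the Edixhoven--Parent model.
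\item Let $H\leq\GL_2(\F_p)$ contain $-1$ and have surjective determinant. The coarse moduli scheme of resolved elliptic curves with $H$-structure is a semistable model of the open modular curve $Y_H$.
\item If $H$ is a non-split Cartan subgroup, the complement of the Igusa components in this model is the coarse moduli scheme of resolved elliptic curves with an embedding $\F_{p^2}\hookrightarrow\End(G)$. For its normaliser, conjugate embeddings are identified.
\end{enumerate}
\end{thmx}

Part (3) includes $X_0(p^2)$, which is the split Cartan curve. Part (4) is the moduli problem of \cite{LSV26}, with $E[p]$ replaced by $G$. The Hecke operators prime to $p$ act on all these problems, and \S\ref{sec:hecke} computes their traces on the supersingular components for every $H$.

The second result concerns $X=X_{\ns}^+(p^n)$, for $p$ odd and any $n$ such that $X$ has genus at least two. Let $Z=\sum c_mT_m$ be a combination of Hecke correspondences with trace zero on $H^1(X)$. We take the indices $m$ to be non-squares prime to $p$. This loses nothing, since by Chebotarev's theorem the $T_\ell$ with $\ell\neq p$ prime span the rational Hecke algebra away from $p$. For a base point $b$, put
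\begin{equation}\label{eqn:height}
h_Z(x)=\big\langle\, x-b,\ Z(x)+Z(b)-\Delta^*Z\,\big\rangle_p ,
\end{equation}
extended to all $x$ by continuity. Here $\Delta$ is the diagonal, and $\langle\ ,\ \rangle_p$ is the N\'eron symbol, normalised as an intersection number. Up to a factor $\pm\log p$, this is the local height of quadratic Chabauty \cite[\S6]{BD18}.

Let $E/\overline\F_p$ be supersingular. For $\phi\in\End(E)$ of trace $t$ and degree $m$, put $v=\mathrm{ord}_p(t^2-4m)$ and
\[
\Lambda_n(\phi)=1-(-p)^{\min(v,\,2n-1)}-
\begin{cases}(p+1)p^{n-1}&\text{if }p^n\mid t,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{thmx}\label{thm:B}
Let $x,b\in\cX_{\ns}^+(p^n)(\Z_p^{\rm ur})$ reduce to the supersingular curves $E_x,E_b$. Then
\[
h_Z(x)=\sum_m c_m\big(\Theta_m(E_x)-\Theta_m(E_b)\big),\qquad
\Theta_m(E):=\frac{1}{2(p^2-1)p^{2n-2}}\sum_{\substack{\phi\in\End(E)\\ \deg\phi=m}}\Lambda_n(\phi).
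\]
\end{thmx}

For $p\geq11$ this covers every point of $X(\Q_p^{\rm ur})$, by \cite[\S2.5]{LSV26}. The special fibre of $\cX_{\ns}^+(p^n)$ has about $p^{2n-1}/12$ components, and a priori the height could take a different value on each. The theorem shows that it takes at most one value for each supersingular $j$-invariant, whatever $n$ is. In particular $h_Z$ vanishes on $\cX_{\ns}^+(p^n)(\Z_p^{\rm ur})$ in two cases:
\begin{itemize}
\item $p\in\{3,5,7,13\}$, where there is only one supersingular curve;
\item every index satisfies $4m<p$ and $\big(\frac{-m}{p}\big)=1$, which forces $v=0$ and $p\nmid t$.
\end{itemize}

\begin{example}
The curve $X_{\ns}^+(11)$ has genus one, so a correspondence of trace zero has trivial height. The differences $\Theta_m(E_0)-\Theta_m(E_{1728})$ should therefore be proportional to its Hecke eigenvalues $a_m$. Here $20\,\Theta_m(E)$ is the number of $\phi$ with $11\mid t^2-4m$, minus the number with $11\mid t$. We find
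\[
\begin{array}{c|ccc}
m&2&3&5\\ \hline
20\,\Theta_m(E_0)&0-0&0-2&0-6\\
20\,\Theta_m(E_{1728})&0-0&4-4&4-4\\
a_m&0&-1&-3
\end{array}
\]
\end{example}

This paper falls short of the bound $37$: it does not improve the known bound, and it determines no new set of rational points. Theorem \ref{thm:A} is limited to level $p$. The announced results on uniformity are not used.

Several ingredients come from earlier work. The group $E^s$ is a N\'eron dilatation \cite{WW80}. The blow-up in \S\ref{subsec:full} and the equation of its supersingular components are those of \cite{EP21}; what is new is the functor that the model represents. A different use of degenerating group schemes for level $p$ structures is due to Abramovich--Romagny \cite{AR12}. For $X_{\ns}^+(p)$, the traces of \S\ref{sec:hecke} can also be obtained from \cite[Theorem B]{BMV26}. Lemma \ref{lem:int} belongs to the theory of CM cycles on Lubin--Tate towers developed by Li \cite{Li22}, and we give a direct proof. Jaswal \cite{Jas26} determined the rational points of $X_{\ns}^+(121)$, using Hecke translates of CM divisors.

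\section{The moduli space of resolved elliptic curves}\label{sec:moduli}

This section proves Theorem \ref{thm:A}. Write $k=\overline\F_p$, $W=W(k)$ and $V=\F_p^2$. Let $\cL$ be a representable finite \'etale moduli problem over $\Z_p$ in the sense of \cite{KM85}, and let $M$ be its moduli scheme. When we form coarse spaces, we take $\cL=[\Gamma(N)]$ with $N\geq3$ prime to $p$.

\subsection{Dilatations}
Let $E/S$ be an elliptic curve, and let $\mathbf z$ be the tautological section of $\cN=\cO_E([0])$. Given a line bundle $L$ on $S$ and a section $s$ of $L$, define a scheme $E^s$, affine over $E$, by
\[
E^s(T)=\{(P,w):\ P\in E(T),\ w\in\Gamma(T,P^*\cN\otimes L^{-1}),\ sw=P^*\mathbf z\}.
\]
Let $\beta:E^s\to E$ be the projection. The equation $w=0$ defines a section of $E^s/S$.

\begin{lemma}\label{lem:dil}
The scheme $E^s$ is a smooth curve over $S$. It has a commutative group law, compatible with base change, whose origin is $w=0$ and for which $\beta$ is a homomorphism. Where $s$ is invertible, $\beta$ is an isomorphism. Where $s=0$, the group $E^s$ is the vector group $\Lie(E)\otimes L^{-1}$. An isogeny $\phi:E\to E'$ induces a homomorphism $\phi^s:E^s\to E'^s$, which is $d\phi$ where $s=0$.
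\end{lemma}

\begin{proof}
Above $E\setminus[0]$, the map $\beta$ is the inclusion of the open set $s\neq0$. Near $[0]$, trivialise $L$ and choose an equation $z$ for $[0]$ that is \'etale to $\A^1$. There $\beta$ is the base change by $z$ of the map $w\mapsto sw$. This proves smoothness.

Suppose $s$ is a non-zero-divisor. Then a morphism from a flat $S$-scheme to $E$ lifts to $E^s$ if and only if it is zero modulo $s$, and the lift is unique. Applied to powers of $E^s$, this gives the group law and $\phi^s$. In general, we construct both over the total space of $L$, using its tautological section, and pull back by $s$. Finally, $z(P+Q)\equiv z(P)+z(Q)$ modulo quadratic terms, so $w$ is additive modulo $s$. The same expansion identifies $\phi^s$.
\end{proof}

\subsection{Resolutions}
Let $D\subset E^s$ be a closed subscheme, finite locally free over $S$. We define the relative Cartier divisor $\beta_*D$ on $E$ as the norm, along $E\times_SD\to E$, of the graph of $\beta$. If $D=\sum[P_i]$, then $\beta_*D=\sum[\beta P_i]$. Every $D$ has this form after a finite faithfully flat base change, so $\beta_*$ is additive.

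Suppose that $G\subset E^s$ is a finite locally free subgroup with $\beta_*G=E[p]$, and put $G^*=G-[0]$. Restricting to the origin of $E$ gives canonical isomorphisms
\[
\mathrm N_{G^*/S}(\beta^*\cN)\simeq0^*\cO_E(E[p]-[0])\simeq0^*[p]^*\cN\otimes0^*\cN^{-1}\simeq\cO_S .
\]
They send the norm of $\beta^*\mathbf z$ to the value of $[p]^*\mathbf z/\mathbf z$ at the origin, which is $p$. Therefore
\begin{equation}\label{eqn:delta}
\delta(G):=\mathrm N_{G^*/S}(w)\in\Gamma(S,L^{1-q})\qquad\text{satisfies}\qquad s^{q-1}\delta(G)=p .
\end{equation}
The group $G$ is \'etale exactly where $\delta(G)$ is invertible.

\begin{definition}\label{def:res}
Let $S$ be an $\cO$-scheme. A \emph{resolution} of $E/S$ is a tuple $(L,s,u,G)$. Here $L$ is a line bundle, $s$ and $u$ are sections of $L$ and $L^{-1}$ with $su=\varpi$, and $G\subset E^s$ is a finite locally free subgroup such that
\begin{enumerate}
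\item[(R1)] $\beta_*G=E[p]$;
\item[(R2)] $\delta(G)=-u^{q-1}$;
\item[(R3)] no geometric fibre of $G$ is connected.
\end{enumerate}
\end{definition}

Let $\cH$ be the functor over $M\times\A^1$ of subgroups $G\subset E^s$ satisfying (R1), where $L$ is trivial and $s$ is the coordinate on $\A^1$. By \cite[1.3.5, 1.3.7]{KM85} it is a closed subscheme of the Hilbert scheme of $q$ points on $E^s$.

\begin{prop}\label{prop:H}
The scheme $\cH$ is regular and flat over $\Z_p$. The divisors $s=0$ and $\delta=0$ are smooth over $\F_p$, and meet transversally.
\end{prop}

\begin{proof}
We may work over $W$. The open set $s\neq0$ is $M\times\mathbb G_m$, where the claims follow from \eqref{eqn:delta}. At a point with $s=0$, condition (R1) says $E[p]=q[0]$, so $E$ is supersingular.

Let $R$ be the completed local ring of $\cH$ at such a closed point, and let $W[[t]]$ be that of $M$. In a formal coordinate $z$, the divisor $E[p]$ is defined by a distinguished polynomial $z^q+\dots+a_1z$ over $W[[t]]$. The coefficient $a_1$ is a unit times $p$. Modulo $p$, the coefficient $a_p$ is a unit times the Hasse invariant. Hence $(a_1,a_p)=(p,t)$ by Igusa's theorem \cite[12.4.3]{KM85}.

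By Nakayama's lemma, $G=\Spec R[w]/(g)$ for a monic polynomial $g=w^q+\dots+b_1w$. Condition (R1) prescribes the characteristic polynomial of $z=sw$, so it reads
\begin{equation}\label{eqn:ab}
a_i=s^{q-i}b_i\qquad(1\leq i<q).
\end{equation}
In particular $p,t\in sR$. So the part of $\{s=0\}$ above our supersingular point is the $k$-scheme of subgroups of order $q$ in $\mathbb G_a$.

If a monic $g$ defines such a subgroup, then $g(x+y)-g(x)-g(y)$ lies in $(g(x),g(y))$. It has degree less than $q$ in each variable, so it vanishes. The scheme in question is thus the affine plane of polynomials
\begin{equation}\label{eqn:additive}
g=w^q+b_pw^p+b_1w .
\end{equation}
Consequently the maximal ideal of $R$ is generated by $s$ and by translates of $b_1$ and $b_p$.

We now show that $\dim R\geq3$. The closure $\cH'$ of $\{s\neq0\}$ is flat of relative dimension two over $W$. If $\cH'$ meets the plane \eqref{eqn:additive}, it does so in dimension two, and hence contains it. To see that it does meet the plane, lift $E$ to a finite extension of $W$ over which $E[p]$ is generically constant, and let $s$ be a uniformiser. All points of $E[p]$ reduce to zero, so they lift to sections of $E^s$. The closure of the generic $p$-torsion in $E^s$ is then a finite flat subgroup satisfying (R1), as required.

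So $R$ is regular of dimension three, with the parameters above. Since $\delta$ is a unit times $b_1$ and $p=s^{q-1}\delta$, all the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The cover $u^{q-1}=-\delta$ of $\cH$ is tame and branched along a regular divisor, so it is regular. By \eqref{eqn:delta} it is an $\cO$-scheme through $\varpi=su$. Its special fibre is the union of the smooth transversal divisors $s=0$ and $u=0$. Condition (R3) defines an open subscheme, whose quotient by $\mathbb G_m$ is the stack of resolved curves with $\cL$-structure. If $E$ has no supersingular fibre, then $s$ is invertible and $G=E[p]$, and (R2) and (R3) hold automatically.
\end{proof}

\begin{remark}
For a supersingular curve over $k$, condition (R3) forces $s=0$, and (R2) expresses $b_1$ in terms of $u$. The resolutions are then the pairs $(u,b_p)\neq(0,0)$ up to scaling. They form the weighted projective line $\PP(1,p^2-p)$. The point $u=0$ has the non-reduced automorphism group $\mu_{p(p-1)}$.
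\end{remark}

\subsection{Full level structures}\label{subsec:full}
A \emph{basis} of $G$ is a homomorphism $\alpha:V\to E^s(S)$ with $\sum_v[\alpha(v)]=G$. If (R1) holds, then $\beta\alpha$ is a Drinfeld basis $(P,Q)$ of $E[p]$.

Let $Y/\Z_p$ be the moduli scheme of Drinfeld bases with $\cL$-structure. We use the following facts from \cite[\S\S5.1--5.4, 5.6.3, 13.7.6]{KM85}.
\begin{itemize}
\item The scheme $Y$ is regular and flat over $\Z_p$. At a supersingular point, $z(P)$ and $z(Q)$ are regular parameters.
\item The Weil pairing $e_p(P,Q)$ makes $Y$ a scheme over $\Z_p[\zeta_p]$.
\item For each line $\ell\subset V$, the locus $\beta\alpha(\ell)=0$ is a smooth Igusa curve.
\end{itemize}

\begin{lemma}\label{lem:B}
Consider the functor on $M$-schemes of tuples $(L,s,G,\alpha)$, where $G$ satisfies (R1) and (R3) and $\alpha$ is a basis. It is represented by the blow-up $\cB$ of $Y$ at its supersingular points.
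\end{lemma}

\begin{proof}
A tuple is determined by $(L,s)$ and the images $(P,w_1)$, $(Q,w_2)$ of the standard basis of $V$. By (R3), the sections $w_1,w_2$ have no common zero. So they embed $L$ as a line subbundle of $P^*\cN\oplus Q^*\cN$, and $s$ maps to the section $(P^*\mathbf z,Q^*\mathbf z)$. This is a regular section, whose zero scheme is the reduced supersingular locus. The scheme of line subbundles containing it is therefore $\cB$.

Conversely, the two universal sections over $\cB$ extend to a homomorphism $\alpha$, and $\sum_v[\alpha(v)]$ is a subgroup satisfying (R1). Indeed, these are closed conditions, they hold on the generic fibre, and $\cB$ is flat over $\Z_p$. Condition (R3) holds because $w_1,w_2$ have no common zero.
\end{proof}

We next refine the Weil pairing. Let $\lambda\in\Z_p[\zeta_p]$ be the uniformiser with $\lambda^{p-1}=-p$ and $\lambda\equiv\zeta_p-1$ modulo $(\zeta_p-1)^2$, viewed as a function on $\cB$. By \eqref{eqn:delta}, the rational section $\lambda/s^{p+1}$ has $(p-1)$-st power $-\delta$. As $\cB$ is normal, this section is regular. By pull-back, and descent in $\cL$, every basis thus has a \emph{determinant}
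\[
\det(\alpha)\in\Gamma(S,L^{-p-1}),\qquad s^{p+1}\det(\alpha)=\lambda,\qquad\det(\alpha)^{p-1}=-\delta(G).
\]
For $g\in\GL_2(\F_p)$ we have $\det(\alpha g)=[\det g]\det(\alpha)$, where the brackets denote the Teichm\"uller lift. It suffices to check this on the generic fibre of $\cB$, where it is the Galois action on $\lambda$.

\begin{definition}
A \emph{full level $p$ structure} on a resolved elliptic curve is a basis $\alpha$ of $G$ such that $\det(\alpha)=u^{p+1}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
The equation $\det(\alpha)=u^{p+1}$ implies (R2). So by Lemma \ref{lem:B} the functor is represented by the cyclic cover
\[
\cY:\ u^{p+1}=\det(\alpha)
\]
of $\cB$, which is an $\cO$-scheme through $\varpi=su$.

Let $I_\ell\subset\cB$ be the locus $\alpha(\ell)=0$. It is the strict transform of an Igusa curve. On an exceptional divisor it is given by an $\F_p$-linear relation between $w_1$ and $w_2$, by Lemma \ref{lem:dil}. Hence the $I_\ell$ are smooth, disjoint, and transversal to $s=0$. Since $\delta=\prod_{v\neq0}w(\alpha(v))$ has divisor $(p-1)\sum I_\ell$, the divisor of $\det(\alpha)$ is $\sum I_\ell$. So $\cY$ is regular, and its special fibre $su=0$ is a reduced divisor with normal crossings.

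The generic fibre of $\cY$ classifies bases with $\lambda=\varpi^{p+1}$, that is, with a fixed Weil pairing. Being normal and finite over $\cB$, the scheme $\cY$ is the normalisation of $\cB\otimes_{\Z_p[\zeta_p]}\cO$. After unramified base change, this is the construction of \cite[\S2]{EP21}.
\end{proof}

On the exceptional divisor above a supersingular curve $E/k$, the section $\det(\alpha)$ has degree $p+1$ and vanishes on $\PP^1(\F_p)$. So the component of $\cY_k$ above $E$ is the Drinfeld curve
\begin{equation}\label{eqn:drinfeld}
D_E:\quad\kappa_E(w_1^pw_2-w_1w_2^p)=u^{p+1},
\end{equation}
for a non-zero linear form $\kappa_E$ on $\Lie(E)^{\otimes(p+1)}$. Its affine part $D_E^\circ=\{u\neq0\}$ classifies the injections $V\hookrightarrow\Lie(E)$ of determinant one. Its $p+1$ points at infinity are indexed by the kernel $\ell$ of $\alpha$.

\subsection{Cartan and other level structures}
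Let $H\leq\GL_2(\F_p)$ contain $-1$ and have surjective determinant, and put $H_1=H\cap\SL_2(\F_p)$.

\begin{definition}
An \emph{$H$-structure} on a resolved elliptic curve is an \'etale $H_1$-torsor $\mathcal T$, with a homomorphism $\mathcal T\times^{H_1}V\to G$ that becomes a full level structure wherever $\mathcal T$ is trivialised.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:A}(3) and (4)]
The moduli stack is the quotient of $\cY$ by $H_1\times\GL_2(\Z/N)$. Its coarse space is the quotient scheme, whose generic fibre is $Y_H$. The quotient of a quasi-projective semistable curve by a finite group is semistable \cite[Prop.~10.3.48]{Liu02}. This proves (3).

The complement of the Igusa components is the locus where $u$ is invertible, or equivalently where $G$ is \'etale. There a basis is an isomorphism $V\simeq G$, and the full level structures form an $\SL_2(\F_p)$-torsor. So an $H$-structure is a section of $\mathrm{Isom}(V,G)/H$. If $H=\F_q^\times$, this is a ring homomorphism $\F_q\to\End(G)$. Conversely, suppose that $\F_q$ acts on $G$. By (R3), the points of each geometric fibre form a non-zero $\F_q$-vector space. Since $G$ has order $q$, it is \'etale.
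\end{proof}

Away from the supersingular points $\cY$ is the Katz--Mazur model, so adding the cusps as in \cite[\S10.9]{KM85} gives a proper semistable model of $X_H$. Let $\Sigma$ be the set of supersingular curves over $k$, and $\Omega$ the set of $H_1$-orbits of lines in $V$. The components of the special fibre are the curves $C_E=D_E/(H_1\times\Aut E)$ for $E\in\Sigma$, and one quotient of an Igusa curve for each $o\in\Omega$. The dual graph is the complete bipartite graph on $\Sigma$ and $\Omega$.

The stabiliser of a node of $\cY$ preserves both branches, and acts with kernel of order two. By \cite[Prop.~10.3.48]{Liu02}, the thickness of the image node is the order of the group acting faithfully. With $p$ of valuation one, the edges therefore have lengths
\begin{equation}\label{eqn:len}
\len(E,o)=\frac{w_E\,|H_1|}{(q-1)\,|o|},\qquad w_E:=\tfrac12|\Aut E| .
\end{equation}

\section{Hecke operators on the special fibre}\label{sec:hecke}

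We keep the group $H$, and let $m$ be prime to $p$.

\begin{lemma}\label{lem:isog}
Let $\phi:E\to E'$ be an isogeny of degree $m$, and let $h\in H$ have determinant $m$. If $\alpha$ is a full level structure on a resolution of $E$, then $\phi^s\alpha h^{-1}$ is a full level structure on a resolution of $E'$ with the same $(L,s,u)$.
\end{lemma}

\begin{proof}
The homomorphism $\phi^s\alpha h^{-1}$ lifts a Drinfeld basis and is non-zero in every fibre. So it defines a point of $\cB$. Its determinant can be computed in the universal case, which is \'etale over $\cY$, and hence on the generic fibre. There the claim is the identity $e_p(\phi P,\phi Q)=e_p(P,Q)^m$.
\end{proof}

Thus $T_m$ extends to a finite \'etale correspondence on the moduli stack. It permutes the curves \eqref{eqn:drinfeld} by the maps $\alpha\mapsto d\phi\circ\alpha\circ h^{-1}$. Let $C_E^\circ$ be the image of $D_E^\circ$ in $C_E$. Write $t_m(E)$ for the trace of the diagonal block of $T_m$ on the \'etale cohomology group $H^1_c(C_E^\circ)$.

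For $\phi\in\End(E)$, let $n_H(\phi)$ be the number of $h\in H$ with the same characteristic polynomial as $\phi$ modulo $p$, where a scalar matrix is counted $1-p$ times.

\begin{thmx}\label{thm:C}
For every supersingular curve $E$ we have
\[
t_m(E)=\frac1{|\Aut E|}\sum_{\substack{\phi\in\End(E)\\ \deg\phi=m}}\Big(1-\frac{p+1}{|H_1|}\,n_H(\phi)\Big).
\]
\end{thmx}

\begin{proof}
Each subgroup of order $m$ with quotient isomorphic to $E$ is the kernel of $|\Aut E|$ endomorphisms. Taking invariants under $H_1\times\Aut E$ therefore gives
\[
t_m(E)=\frac1{|\Aut E|\,|H_1|}\sum_{\deg\phi=m}\ \sum_{h\in H,\ \det h=m}\chi(\phi,h),
\]
where $\chi(\phi,h)$ is the trace on $H^1_c(D_E^\circ)$ of the automorphism $\gamma:\alpha\mapsto d\phi\circ\alpha\circ h^{-1}$. Note that $d\phi$ is an eigenvalue of $h$ exactly when the two characteristic polynomials agree.

If $h$ is the scalar $d\phi$, then $\gamma=1$. The curve $D_E$ has genus $p(p-1)/2$ and $p+1$ points at infinity, so $\chi=p^2$.

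Otherwise the Lefschetz formula on $D_E$ gives
\[
\chi=1-(\text{fixed points on $D_E$, with multiplicity})+\#\{\text{fixed points at infinity}\}.
\]
If $h$ is semisimple, then $\gamma$ is tame and all multiplicities are one. An affine fixed point is an eigenvector of $h$ with eigenvalue $d\phi$, whose direction is not $\F_p$-rational. There are $p+1$ of these if $h$ is non-scalar with eigenvalue $d\phi$, since then $d\phi\notin\F_p$ because $(d\phi)^{p+1}=m$. There are none otherwise.

If $h$ is not semisimple, we may assume $\gamma(w_1,w_2)=\mu(w_1+cw_2,w_2)$ with $c\neq0$, where $\mu=1$ exactly when $d\phi$ is an eigenvalue of $h$. The only fixed point is $w_2=u=0$. There $u/w_1$ is a local parameter, and $w_2/w_1$ vanishes to order $p+1$. So the multiplicity is $p+2$ if $\mu=1$, and is one otherwise.

In summary, $\chi=1$ if the characteristic polynomials differ. If they agree, then $\chi=1-(p+1)$ for non-scalar $h$, and $\chi=1-(p+1)(1-p)$ for scalar $h$.
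\end{proof}

Suppose that $X_H$ has genus at least two, and that $Z=\sum c_mT_m$ is Rosati-symmetric of trace zero. Betts--Dogra \cite{BD20} show that its local height is a fixed multiple of $f\circ\mathrm{red}$, where $f$ is a piecewise polynomial function on the dual graph with
\begin{equation}\label{eqn:BD}
\nabla^2f=2\sum_e\frac{\langle e,Z\pi(e)\rangle}{\len(e)^2}\,|ds_e|+\sum_v\Tr_v(Z)\,\delta_v .
\end{equation}
We use the statement in \cite[Theorem 2.3]{BMV26}. The map $\pi$ is the orthogonal projection from chains to cycles for the length pairing, and $\Tr_v$ is the block trace on $H^1$ of the component $v$. Our $\nabla^2f$ is $-f''$ on edges, and minus the sum of the outgoing slopes at vertices.

\begin{corollary}\label{cor:BD}
Up to an additive constant independent of $E\in\Sigma$,
\[
f(E)=\frac{w_E\,|H_1|}{(p+1)(q-1)}\sum_mc_m\,t_m(E).
\]
\end{corollary}

\begin{proof}
By \eqref{eqn:len}, the sum of the inverse lengths of the edges at $E$ is $K_E=(p+1)(q-1)/(w_E|H_1|)$. Put $\bar f=\sum_o|o|f(o)/(p+1)$. Since $f$ is quadratic on each edge, \eqref{eqn:BD} at the vertex $E$ reads
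\[
K_E\,(f(E)-\bar f)=\Tr_E(Z)+\sum_{e\ni E}\frac{\langle e,Z\pi(e)\rangle}{\len(e)} .
\]
The space of chains is $\Q[\Sigma]\otimes\Q[\Omega]$ with the product pairing, and the cycles are $\Q[\Sigma]^0\otimes\Q[\Omega]^0$. By Lemma \ref{lem:isog}, $T_m$ acts as the Brandt matrix $B(m)$ tensored with a permutation of $\Omega$. Let $\tau_m$ be the trace of this permutation on $\Q[\Omega]^0$. By Eichler's mass formula, $T_m$ contributes
\[
\Big(B(m)_{EE}-\frac{12\,\sigma_1(m)}{(p-1)w_E}\Big)\tau_m
\]
to the last sum. Now $\Tr_E(T_m)+B(m)_{EE}\,\tau_m=t_m(E)$, and $w_EK_E$ does not depend on $E$.
\end{proof}

For the normaliser of a non-split Cartan subgroup with $p$ odd, we have $|H_1|=2(p+1)$. The number $2-n_H(\phi)$ is $p+1$ if $p\mid t^2-4m$, is $-(p+1)$ if $p\mid t$, and is zero otherwise. So it equals $\Lambda_1(\phi)$, and Corollary \ref{cor:BD} gives the formula of Theorem \ref{thm:B} for $n=1$.

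\section{Local heights on $X_{\ns}^+(p^n)$}\label{sec:heights}

This section proves Theorem \ref{thm:B} for all $n$, by intersection theory on the regular model of Katz--Mazur. The argument is independent of \S\ref{sec:hecke}.

\textbf{Notation.} Let $p$ be odd, and fix a non-square $\varepsilon\in\Z_p^\times$. Put $J=\left(\begin{smallmatrix}0&\varepsilon\\1&0\end{smallmatrix}\right)$ and $T=(\Z/p^n)[J]^\times$. The group $T$ has order
\[
e_n=(p^2-1)p^{2n-2}.
\]
From now on $H$ is the group generated by $T$ and $\mathrm{diag}(1,-1)$, so that $X=X_H$.

For a supersingular curve $E/k$, the ring $\cO_D=\End(E)\otimes\Z_p$ is the maximal order of a quaternion division algebra. Its valuation $v_D$ is normalised by $v_D(p)=2$. Let $W[[t]]$ be the deformation ring of $E$, and $R_n$ the regular local ring that classifies deformations with a Drinfeld basis of level $p^n$.

\subsection{Canonical lifts}
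Let $\xi\in\cO_D$ have residue class outside $\F_p$. It lifts to a unique deformation $E_\xi/W$, whose formal group is a Lubin--Tate group for $\Z_p[\xi]$. Let $C_\xi\subset\Spec R_n$ be the locus of triples $(E_\xi,P,\xi P)$ with $P$ of exact order $p^n$. By Lubin--Tate theory it is the spectrum of a discrete valuation ring, totally ramified of degree $e_n$ over $W$, with uniformiser $z(P)$.

Fix $\zeta\in\cO_D$ with $\zeta^2=\varepsilon$, and put $d(\psi)=v_D(\psi\zeta-\zeta\psi)$. We use the following results of Gross \cite[Prop.~3.3]{Gro86} and Gross--Keating \cite[\S5]{GK93}. For $\psi\in\cO_D\setminus\Z_p$, the locus $\mathcal Z(\psi)\subset\Spec W[[t]]$ where $\psi$ lifts is a reduced horizontal divisor, and
\begin{equation}\label{eqn:gross}
\mathcal Z(\zeta)\cdot\mathcal Z(\psi)=\tfrac12\,(d(\psi)+1).
\end{equation}
For odd $d$, define
\[
I_n(d)=\begin{cases}p^d&\text{if }d\leq2n-1,\\ p^{2n-1}+\tfrac12e_n(d-2n+1)&\text{if }d\geq2n-1.\end{cases}
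\]

\begin{lemma}\label{lem:int}
\begin{enumerate}
\item If $v_D(\xi-\xi')\leq2n-1$, then $C_\xi\cdot C_{\xi'}=p^{v_D(\xi-\xi')}$.
\item Let $\zeta'\neq\zeta$ be a square root of $\varepsilon$ with the same residue class as $\zeta$. Then $v_D(\zeta'-\zeta)=d(\zeta')$, and
\[
C_\zeta\cdot(C_{\zeta'}+C_{-\zeta'})=I_n(d(\zeta'))+1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $p$, the curve $C_\xi$ lies above the closed point of $\Spec W[[t]]$. It is the subscheme $Q=\xi P$, $z(P)^{e_n}=0$ of the square of the formal group of $E$. The kernel of $\xi-\xi'$ has order $p^{v_D(\xi-\xi')}$, which in case (1) is less than $e_n$. So this is the length of $C_\xi\cap C_{\xi'}$ modulo $p$. The intersection is a closed subscheme of $C_\xi$, on which $p$ has valuation $e_n$, so it is already killed by $p$. This proves (1).

For (2), note that $(\zeta'-\zeta)(\zeta'+\zeta)=\zeta'\zeta-\zeta\zeta'$, and that $\zeta'+\zeta$ is a unit. Hence $v_D(\zeta'-\zeta)=d(\zeta')=:d$ and $C_\zeta\cdot C_{-\zeta'}=1$. By (1) we may assume $d>2n-1$.

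The pull-back of $\mathcal Z(\zeta')$ is $\sum C_\xi$, where $\xi$ runs over the elements of $\Z_p[\zeta']/p^n$ with residue class outside $\F_p$. By \eqref{eqn:gross}, it meets $C_\zeta$ with multiplicity $e_n(d+1)/2$. For $\xi\neq\zeta'$ we have $v_D(\zeta-\xi)=v_D(\zeta'-\xi)=2j$ with $j<n$. There are $(q-p-1)q^{n-1}$ such $\xi$ with $j=0$, and $(q-1)q^{n-1-j}$ for each $j\geq1$. By (1) they contribute
\[
(q-p-1)q^{n-1}+(n-1)e_n=ne_n-p^{2n-1}.
\]
Subtracting gives $C_\zeta\cdot C_{\zeta'}=I_n(d)$.
\end{proof}

\subsection{Fixed points}
Let $\phi\in\End(E)$ have trace $t$ and degree $m$ prime to $p$, and assume that it does not commute with $\zeta$. Let $\Fix(\phi)\subset\Spec R_n$ be the reduced horizontal divisor whose generic points are the deformations to which $\phi$ lifts, with a basis in which the matrix of $\phi$ lies in $H$.

\begin{prop}\label{prop:local}
We have
\[
C_\zeta\cdot\big(C_{\phi\zeta\phi^{-1}}+C_{-\phi\zeta\phi^{-1}}-\Fix(\phi)\big)=\Lambda_n(\phi).
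\]
In particular the left-hand side is independent of $\zeta$.
\end{prop}

\begin{proof}
Put $\phi_0=\phi-t/2$ and $d=d(\phi)=d(\phi_0)$. Then $v_D(\phi_0)=v$, because $4\phi_0^2=t^2-4m$. Write $\phi_0=a+b\Pi$, where $a,b\in\Z_p[\zeta]$ and $\Pi$ is a uniformiser anticommuting with $\zeta$. Then $d=v_D(b\Pi)$, so $v\leq d$, with equality if $v$ is odd. Since $v_D(\phi\zeta\phi^{-1}-\zeta)=d$, the first two terms contribute $I_n(d)+1$ by Lemma \ref{lem:int}.

We first treat the part of $\Fix(\phi)$ where the matrix lies in $T$. There $\phi_0$ acts on the Tate module as $cJ$ modulo $p^n$, for some $c\in\Z_p$. If $p^n\nmid c$, then $v=2\,\mathrm{ord}_p(c)<2n$. If $p^n\mid c$, then $v\geq2n$. We distinguish three cases.
\begin{itemize}
\item Suppose $v<2n$ is odd. This part is empty and $d=v$, so the difference is $1+p^v$.

\item Suppose $v\geq2n$. The condition says that $\phi_0/p^n$ lifts, so this part is the pull-back of $\mathcal Z(\phi_0/p^n)$. By \eqref{eqn:gross} it contributes $e_n(d-2n+1)/2$. The difference is $1+p^{2n-1}$.

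\item Suppose $v=2r<2n$. Then $\phi_0/p^r$ is a $\Z_p^\times$-multiple of a square root $\zeta'$ of $\varepsilon$, with $d(\zeta')=d-2r$. The condition says that $\zeta'$ lifts and acts as $\pm J$ modulo $p^{n-r}$. So this part is the pull-back of $C_{\zeta'}+C_{-\zeta'}$ from level $p^{n-r}$. The curve $C_\zeta$ has degree $p^{2r}$ over its image at that level. By the projection formula, the contribution is
\[
p^{2r}\big(I_{n-r}(d-2r)+1\big)=I_n(d)+p^{2r}.
\]
The difference is $1-p^v$.
\end{itemize}
In each case the difference is $1-(-p)^{\min(v,2n-1)}$.

The elements of $H\setminus T$ have trace zero, so the remaining part of $\Fix(\phi)$ is empty unless $p^n\mid t$. In that case $v=0$, and the deformation must be $E_\phi$. There are $(p+1)p^{n-1}$ matrices in $H\setminus T$ of determinant $m$. Each is the matrix of $\phi$ in exactly $e_n$ bases, and these bases form one curve $C_\xi$. We have $v_D(\xi-\zeta)=0$, since otherwise the matrix would commute with $J$ modulo $p$. So each of these curves contributes $1$, by Lemma \ref{lem:int}.
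\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The local height factors through the retraction of $X$ onto the dual graph of its stable model \cite{BD20}. By \cite[Theorem A]{LSV26}, the tube of a component of $\cX_{\ns}^+(p^n)_k$ is a closed disc. It retracts to a point, so the local height is constant on it.

The components above $E$ are indexed by the subrings of $\cO_D/\Pi^{2n-1}$ isomorphic to $\Z_{p^2}/p^n$, up to $\Aut E$ \cite[\S2.3]{LSV26}. Each therefore contains the reductions of infinitely many points $x_\zeta=(E_\zeta,\Z_p[\zeta]/p^n)$. So we may assume that $x=x_\zeta$ and $b=x_{\zeta_0}$, with $\zeta,\zeta_0$ general enough that the divisors in \eqref{eqn:height} have disjoint supports for each $T_m$.

Let $Y_n/W$ be the compactified moduli scheme of Drinfeld bases of level $p^nN$. It is regular, and its generic fibre is a Galois cover $\rho$ of $X$ with group $\Gamma=(H\times\GL_2(\Z/N))/\pm1$. For a divisor $B$ on $X$, we write $\rho^*B$ for the closure of its pull-back.

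Since $T$ is transitive on $\PP^1(\Z/p^n)$, the group $\Gamma$ permutes the components of the special fibre of $Y_n$ transitively. Hence $\rho^*(x-b)$ has degree zero on each of them, and no vertical correction is needed. Moreover $\rho^*x=\sum_{\gamma\in\Gamma/T}\gamma C_\zeta$. For $B$ of degree zero we obtain
\[
\langle x-b,B\rangle_p=\frac{\rho^*(x-b)\cdot\rho^*B}{|\Gamma|}=i(x,B)-i(b,B),\qquad i(x_\zeta,B):=\frac{C_\zeta\cdot\rho^*B}{e_n}.
\]

Away from the cusps, the branches of the pull-back of $T_m$ to $Y_n\times Y_n$ correspond to the isogenies of degree $m$, up to sign, that respect the $H$-structures. These isogenies are \'etale, and so deform uniquely. Near the closed point of $C_\zeta$ we therefore have
\[
\rho^*T_m(b)=\frac12\sum_{\phi:E_b\to E_x}\big(C_{\phi\zeta_0\phi^{-1}}+C_{-\phi\zeta_0\phi^{-1}}\big),\qquad
\rho^*\Delta^*T_m=\frac12\sum_{\phi:E_x\to E_x}\Fix(\phi),
\]
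where $\phi$ has degree $m$, and similarly for $T_m(x)$. The second formula uses that $m$ is not a square. In characteristic zero, the branch of $\phi$ then has derivative $(\phi/\bar\phi)^{\pm1}\neq1$ at a fixed point, so it meets the diagonal transversally.

By Lemma \ref{lem:int}, the contribution of $\phi$ to $i(x,T_m(b))$ depends only on the valuations of $\zeta\pm\phi\zeta_0\phi^{-1}$. Passing to dual isogenies gives $i(x,T_m(b))=i(b,T_m(x))$. The cross terms in \eqref{eqn:height} therefore cancel, and
\[
h_Z(x)=i\big(x,Z(x)-\Delta^*Z\big)-i\big(b,Z(b)-\Delta^*Z\big).
\]
Finally, Proposition \ref{prop:local} gives
\[
i\big(x,T_m(x)-\Delta^*T_m\big)=\frac1{2e_n}\sum_{\deg\phi=m}\Lambda_n(\phi)=\Theta_m(E_x),
\]
and likewise for $b$. \qed

\begin{thebibliography}{BMV26}
\footnotesize
\bibitem[AR12]{AR12} D.~Abramovich and M.~Romagny, \emph{Moduli of Galois $p$-covers in mixed characteristics}, Algebra Number Theory 6 (2012).
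\bibitem[BD18]{BD18} J.~Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points I: $p$-adic heights}, Duke Math.\ J.\ 167 (2018).
\bibitem[BD20]{BD20} L.~A.~Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.
\bibitem[BMV26]{BMV26} J.~Balakrishnan, J.~S.~M\"uller and J.~Vonk, \emph{Local heights on non-split Cartan modular curves}, arXiv:2612.35425.
\bibitem[BW04]{BW04} I.~Bouw and S.~Wewers, \emph{Stable reduction of modular curves}, in Modular curves and abelian varieties, Birkh\"auser, 2004.
\bibitem[DR73]{DR73} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math.\ 349, Springer, 1973.
\bibitem[Edi90]{Edi90} B.~Edixhoven, \emph{Minimal resolution and stable reduction of $X_0(N)$}, Ann.\ Inst.\ Fourier 40 (1990).
\bibitem[EP21]{EP21} B.~Edixhoven and P.~Parent, \emph{Semistable reduction of modular curves associated with maximal subgroups in prime level}, Doc.\ Math.\ 26 (2021).
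\bibitem[GK93]{GK93} B.~Gross and K.~Keating, \emph{On the intersection of modular correspondences}, Invent.\ Math.\ 112 (1993).
\bibitem[Gro86]{Gro86} B.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent.\ Math.\ 84 (1986).
\bibitem[Jas26]{Jas26} M.~Jaswal, \emph{The rational points of the non-split Cartan modular curve of level 121}, arXiv:2611.25183.
\bibitem[KM85]{KM85} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.
\bibitem[Li22]{Li22} Q.~Li, \emph{An intersection formula for CM cycles on Lubin--Tate spaces}, Duke Math.\ J.\ 171 (2022).
\bibitem[Liu02]{Liu02} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.
\bibitem[LSV26]{LSV26} J.~Love, \'E.~Studnia and J.~Vonk, \emph{Arithmetic intersections on non-split Cartan modular curves}, arXiv:2604.06963.
\bibitem[Tur26]{Tur26} G.~Turca\c{s}, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.
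\bibitem[Wei16]{Wei16} J.~Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent.\ Math.\ 205 (2016).
\bibitem[WW80]{WW80} W.~Waterhouse and B.~Weisfeiler, \emph{One-dimensional affine group schemes}, J.\ Algebra 66 (1980).
\end{thebibliography}

\end{document}
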